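\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\overline{\mathbb{H}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Recovering a Gaussian entire function\\ from its zeros in a sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiro and Nishry proved that, for a Gaussian entire function with an admissible
and rapidly growing kernel $G(z\bar w)$, the zeros in a bounded set are
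determined by the other zeros. We treat unbounded sets of missing zeros. With
no regularity assumption on $G$, we show that the zeros in any sector of
opening $\theta$ determine the function, up to a unimodular factor, whenever
$\limsup r^{-\pi/\theta}\log\log G(r^2)>0$. The exponent is sharp. For the
kernels of Kiro and Nishry, under an additional monotonicity assumption, we
obtain an exact criterion: the zeros on one side of a Lipschitz graph determine
all the zeros if and only if $\log\log G(|z|^2)$ fails to be integrable at
infinity with respect to harmonic measure.
\end{abstract}

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent standard complex Gaussian variables, and
let $a_n\ge0$ satisfy $a_n^{1/n}\to0$, with $a_n>0$ infinitely often. Put
\[
f(z)=\sum_{n\ge0}\xi_na_nz^n,\qquad G(z)=\sum_{n\ge0}a_n^2z^n .
\]
Then $f$ is a \emph{Gaussian entire function} with covariance kernel
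$G(z\bar w)$. We write $\Z_f$ for its zero set, and measure its growth by
\[
L(r)=\log\log\bigl(e+G(r^2)\bigr).
\]

For $G(z)=e^z$, Ghosh and Peres \cite{GP} found that the zeros outside a bounded
set determine the number and the sum of the zeros inside it. Ghosh and
Krishnapur \cite{GK} gave examples with any finite number of such rigid moments,
and Gangopadhyay, Ghosh and Tan \cite{GGT} showed that nothing else is rigid in
these examples. Kiro and Nishry \cite{KN} proved rigidity for a class of
admissible kernels. When the growth is fast enough their theorem gives
\emph{full rigidity}: every zero in the bounded set can be recovered.

Here we ask how much of the plane has to be observed for such a recovery. For
stationary random measures with a spectral gap, recovery of bounded sets is due
to Ghosh and Lebowitz \cite{GL}, and Lachi\`eze-Rey \cite{LR} extended it to
strictly convex cones. These results rely on the spectral measure, which is not
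available in our setting. We find a critical angle, governed by the growth of
$L$. For instance, when $G(z)=\exp(\exp z)$, the zeros in a quadrant determine
all the zeros, and those in a narrower sector do not.

\subsection{Admissible kernel functions}

Let $a(r)=rG'(r)/G(r)$ and $b(r)=ra'(r)$. Following Hayman \cite{Hay}, we call
$G$ \emph{admissible} if $b(r)\to\infty$ and, for some $t_0(r)\in(0,\pi)$,
\[
\frac{G(re^{it})}{G(r)}=
\begin{cases}
(1+o(1))\exp\bigl(ita(r)-\tfrac12t^2b(r)\bigr),&|t|\le t_0(r),\\
o\bigl(b(r)^{-1/2}\bigr),&t_0(r)\le|t|\le\pi,
\end{cases}
\]
uniformly in $t$ as $r\to\infty$. Full rigidity is proved in
\cite[Theorem 1]{KN} under the hypothesis
\begin{equation}\label{eq:KN}
G\text{ is admissible and }\lim_{r\to\infty}\frac{\log b(r)}{\log r}=\infty .
\end{equation}

\subsection{Rigidity in unbounded sets}

\begin{defn}
An open set $\Omega\subset\C$ is \emph{determining} if $\Z_f$ is almost surely
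equal to a measurable function of $\Z_f\cap\Omega$.
\end{defn}

Full rigidity means that the complement of every compact set is determining.
A determining set remains determining if it is enlarged, or rotated about the
origin.

\begin{thm}\label{thm:1}
Let $f$ be any Gaussian entire function.
\begin{enumerate}
\item[(a)] If $0<\theta<2\pi$ and
\begin{equation}\label{eq:type}
\limsup_{r\to\infty}\frac{L(r)}{r^{\pi/\theta}}>0,
\end{equation}
then every sector of opening $\theta$, with any vertex, is determining.
\item[(b)] If $\limsup_{r\to\infty}L(r)/\log r=\infty$, then the complement of
every compact set is determining.
\end{enumerate}
In both cases the observed zeros determine $f$ up to a constant factor of
modulus one.
\end{thm}

Part (b) is a by-product of the proof of (a). It contains the full rigidity
statement of \cite{KN}, since \eqref{eq:KN} implies $L(r)/\log r\to\infty$.

The second theorem provides a converse. A \emph{Lipschitz graph domain} is a
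rotation of a domain $\{x+iy:x>\psi(y)\}$, where
$\psi:\mathbb R\to\mathbb R$ is Lipschitz.

\begin{thm}\label{thm:2}
Assume \eqref{eq:KN}. Let $\Omega$ be a Lipschitz graph domain, let $\omega$ be
its harmonic measure at some point, and put
\[
I(\Omega)=\int_{\partial\Omega}L(|z|)\dd\omega(z).
\]
\begin{enumerate}
\item[(a)] If $I(\Omega)<\infty$, then $\Omega$ is not determining.
\item[(b)] If $I(\Omega)=\infty$ and $b$ is eventually non-decreasing, then
$\Omega$ is determining.
\end{enumerate}
\end{thm}

\begin{rem}
Under \eqref{eq:KN} and with $b$ eventually non-decreasing, a sector of opening
$\theta\in(0,2\pi)$ is therefore determining if and only if
\[
\int^\infty\frac{\log\log G(r^2)}{r^{1+\pi/\theta}}\dd r=\infty .
\]
The examples in Section \ref{sec:ex} show that the exponent in \eqref{eq:type}
cannot be lowered for any $\theta$, and that admissibility cannot be dropped
from Theorem \ref{thm:2}(a).
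\end{rem}

\begin{rem}
For sectors and kernels satisfying \eqref{eq:KN}, one case is left undecided:
the integral diverges, $L(r)=o(r^{\pi/\theta})$, and $b$ is not eventually
monotone. We do not consider the finite levels of rigidity, which are also
treated in \cite{KN}.
\end{rem}

The argument of \cite{KN} bounds the variance of linear statistics. To prove
Theorem \ref{thm:1}, we instead take two copies $f,f^*$ with the same zeros in
$\Omega$, and show that $f^*/f$ is close to the ratio of two short weighted
blocks of their Taylor series. A branching construction supplies many disjoint
blocks, and averaging over them forces $|f^*/f|$ to be nearly $1$ on certain
arcs. To prove Theorem \ref{thm:2}(a), we construct a small entire function
that vanishes at the observed zeros, and show that the conditional law of $f$
is spread out in its direction. Both proofs use H\"ormander's weighted
$\bar\partial$-method \cite{Hor}.

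\section{Proof of Theorem \ref{thm:1}}

The letters $C$ and $c$ denote positive constants whose values may change.

\subsection{Reduction to a harmonic function}\label{sec:red}

For a non-degenerate centered complex Gaussian variable $\gamma$, put
$X(\gamma)=\log|\gamma|-\E\log|\gamma|$. If $\gamma,\gamma'$ are jointly complex
Gaussian with correlation coefficient $\rho$, then by \cite[Lemma 3.5.2]{HKPV}
\begin{equation}\label{eq:cov}
\E[X(\gamma)X(\gamma')]=\frac14\sum_{j\ge1}\frac{|\rho|^{2j}}{j^2}
\in[0,|\rho|^2].
\end{equation}
Consequently, for variables $\gamma_k$ of variance one in the closed linear span
of the $\xi_n$,
\begin{equation}\label{eq:weak}
\gamma_k\to0\text{ weakly in }L^2\quad\Longrightarrow\quad
X(\gamma_k)\to0\text{ weakly in }L^2 .
\end{equation}
Indeed, the sequence $X(\gamma_k)$ is bounded, and its inner product with each
of its own terms tends to zero.

Let $\Omega$ be an unbounded domain. Let $f^*=\sum\xi_n^*a_nz^n$ be a copy of $f$
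such that $f,f^*$ are conditionally independent and identically distributed
given $\Z_f\cap\Omega$. Then $\Phi=f^*/f$ is holomorphic and zero-free in
$\Omega$, and $\log|\Phi(z)|=X(f^*(z))-X(f(z))$ for $z\ne0$. For a real random
variable $Y$ with $|Y|\le1$, define
\[
u(z)=\E\bigl[Y\log|\Phi(z)|\bigr],\qquad z\in\Omega .
\]
We have $|u|\le2$, and $u$ is harmonic by Fubini's theorem. Since $G$ is
transcendental, $f(z)/\sqrt{G(|z|^2)}\to0$ weakly as $|z|\to\infty$. Hence
\begin{equation}\label{eq:decay}
u(z)\to0\quad\text{as }|z|\to\infty,\ z\in\Omega .
\end{equation}

\emph{It suffices to prove that $u\equiv0$ for every $Y$.} In that case
$|\Phi|\equiv1$ almost surely, so $f^*$ is a unimodular multiple of $f$. By
conditional independence, the class of $f$ modulo unimodular factors is then a
measurable function of $\Z_f\cap\Omega$.

Taking $\Omega=\C$ and using Liouville's theorem, we see that $\Z_f$ always
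determines $f$ up to a unimodular factor. Reconstruction of $|f|$ from all the
zeros goes back to \cite{PV} for the invariant model in the disk; see \cite{Hou}
for the planar one.

The main step of the proof is the following.

\begin{prop}\label{prop}
There is an absolute constant $c_0>0$ with the following property. Let $A$ be a
compact interval of positive length such that $re^{i\alpha}\in\Omega$ for all
$r$ beyond some $r_0$ and all $\alpha$ in a neighborhood of $A$. Suppose that
$u\not\equiv0$, that $R_k\to\infty$, and that $L(R_k)/\log R_k\to\infty$. Then
there are $r_k\to\infty$ such that, for all large $k$,
\[
r_k\le6R_k\qquad\text{and}\qquad
\max_{\alpha\in A}|u(r_ke^{i\alpha})|\le e^{-c_0L(R_k)}.
\]
\end{prop}

We start with a normalization. If $u$ vanishes on the arc $re^{iA}$, Schwarz
reflection gives $u(z)=-u(r^2/\bar z)$ for $r_0<|z|<r$, $\arg z\in A$. If this
happened for arbitrarily large $r$, then \eqref{eq:decay} would give $u\equiv0$.
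After dilating the variable, we may therefore assume that
\begin{equation}\label{eq:noarc}
u\text{ does not vanish identically on any arc }re^{iA},\quad r\ge1,
\end{equation}
and that for some $\delta\in(0,1)$
\begin{equation}\label{eq:strip}
e^{w+i\alpha}\in\Omega\quad\text{whenever }\alpha\in A\text{ and }
\dist(w,[0,\infty))\le5\delta .
\end{equation}
Put $T=\log(2R_k)$, and let $N$ be an index maximizing $a_ne^{nT}$. Then
$G(R_k^2)\le\frac43a_N^2e^{2NT}\le Ce^{2NT}$, so as $k\to\infty$
\begin{equation}\label{eq:NT}
\log N\ge\tfrac12L(R_k),\qquad T=o(\log N).
\end{equation}
From now on $k$ is large, and we omit it from the notation.

\subsection{Construction of the weights}

Let $\HH$ be the closed upper half-plane, and let
\[
\K=\{w:\ 0<\re w<T+1,\ -\delta<\im w<0\}.
\]
A \emph{peak} is a pair $(F,n)$ with the following properties. The function $F$
is holomorphic near $\HH$, and satisfies $F'\in\K$ and $|F''|\le N^{-1/2}$ on
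$\HH$. The integer $n\ge N/2$ maximizes $a_me^{\re F(m)}$ over all integers
$m\ge0$.

\begin{claim}\label{cl:tree}
There is an absolute constant $c_1>0$ such that, for large $k$, at least one of
the following holds:
\begin{enumerate}
\item[(i)] there is a peak $(F,n)$ with $\re F'(n)\le2$;
\item[(ii)] there are at least $N^{c_1}$ peaks whose indices $n$ are at mutual
distances at least $\sqrt N$.
\end{enumerate}
\end{claim}

\begin{proof}
All constants in this proof are absolute. For $|v|=1$ let
\[
Q_v(\zeta)=\frac{1+(v-2i)\zeta}{(1-i\zeta)^2}.
\]
Then $Q_v(0)=1$, $Q_v'(0)=v$, and $\re Q_i(x)=1/(1+x^2)$ for real $x$. On $\HH$,
\[
|Q_v|\le\frac{1+3|\zeta|}{1+|\zeta|^2},\qquad
|Q_v'|\le\frac{C}{(1+|\zeta|)^2},\qquad|Q_v''|\le C .
\]
In particular $|Q_v|\le3$, and $|Q_v|<1$ for $|\zeta|>3$. Fix $s\in(0,1)$ such
that $|Q_v'(x)-v|\le1/10$ for $-s\le x\le s$ and all $v$, and put $K=2+32/s^2$.
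We will choose a small $q\le s/100$, and then a small $\epsilon>0$.

Let $d_j=q^jN/20$, and let $J$ be the largest integer with $d_J\ge\sqrt N$.
Denote by $\varrho(w)$ the distance from $w$ to $1-i\delta/2$ in the metric
$|\mathrm dw|/\dist(w,\partial\K)$ on $\K$.

\emph{Step 1: the tree.} A vertex of generation $j$ carries a function $F_j$ and
an integer $n_j\ge0$ maximizing $\ell_j(m)=\log a_m+\re F_j(m)$. We put
\[
w_j=F_j'(n_j),\qquad\eta_j=\epsilon\dist(w_j,\partial\K),
\]
and check in Step 2 that $w_j\in\K$. The root carries
$F_0(\zeta)=(T-i\delta/2)\zeta$ and $n_0=N$. A vertex is a leaf if
$\varrho(w_j)\le1$ or $j=J$. Any other vertex has one or two children, with
functions of the form
\[
F_{j+1}(\zeta)=F_j(\zeta)+\beta_jd_j\,Q_{v_j}\Bigl(\frac{\zeta-m_j}{d_j}\Bigr).
\]
The added terms are bounded on $\HH$, so maximizers exist. There are two cases.

\emph{Branching.} Suppose that some integer $n'\ge0$ satisfies
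\[
sd_j\le|n'-n_j|\le3d_j,\qquad\ell_j(n')\ge\ell_j(n_j)-2\eta_jd_j .
\]
We create two children, with $m_j=n_j$ and $m_j=n'$ respectively, and with
$\beta_j=K\eta_j$, $v_j=i$. For $x=(n_{j+1}-m_j)/d_j$, the inequality
$\ell_{j+1}(n_{j+1})\ge\ell_{j+1}(m_j)$ gives $K/(1+x^2)\ge K-2$. Thus
\begin{equation}\label{eq:branch}
|n_{j+1}-m_j|\le sd_j/4 .
\end{equation}

\emph{Steering.} If there is no such $n'$, we create one child, with $m_j=n_j$,
$\beta_j=\eta_j$, and $v_j$ chosen to minimize $\varrho(w_j+\eta_jv_j)$. In
passing from $\ell_j$ to $\ell_{j+1}$, the value at $n_j$ increases by
$\eta_jd_j$. The value at any $m$ increases by at most $3\eta_jd_j$, and by less
than $\eta_jd_j$ if $|m-n_j|>3d_j$. Hence $|n_{j+1}-n_j|<sd_j$.

In both cases $|n_{j+1}-n_j|\le4d_j$. So along any branch
\begin{equation}\label{eq:drift}
|n_p-n_j|\le5d_j,\qquad|n_p-m_j|\le8d_j\qquad(p>j).
\end{equation}
In particular, $n_p\ge N/2$.

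\emph{Step 2: the motion of $w_j$.} We show by induction that $w_j\in\K$ and
that consecutive $\eta_j$ differ by a factor of at most $2$. If this holds up to
generation $j$, then for small $q$
\begin{equation}\label{eq:second}
\sup_{\HH}|F_j''|\le CK\sum_{l<j}\frac{\eta_l}{d_l}
\le CK\frac{\eta_j}{d_j}\sum_{l\ge1}(2q)^l\le\frac{\eta_j}{40d_j}.
\end{equation}
Therefore $|F_j'(n_{j+1})-w_j|\le\eta_j/10$, and
\begin{equation}\label{eq:move}
\begin{aligned}
|w_{j+1}-w_j|&\le C\eta_j&&\text{at a branching step},\\
|w_{j+1}-w_j-\eta_jv_j|&\le\eta_j/5&&\text{at a steering step}.
\end{aligned}
\end{equation}
For small $\epsilon$ we get $|w_{j+1}-w_j|\le\frac12\dist(w_j,\partial\K)$, which
completes the induction.

\emph{Step 3: every vertex $(F_p,n_p)$ is a peak.} By \eqref{eq:drift} and
\eqref{eq:second}, it remains to check that $F_p'(\zeta)\in\K$ for
$\zeta\in\HH$. Let $j\le p$ be the largest index with $|\zeta-n_p|\le d_j$, and
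let $j=0$ if there is none. Then $|F_j'(\zeta)-w_j|\le\eta_j$. For $j>0$ this
follows from \eqref{eq:drift} and \eqref{eq:second}, and $F_0'$ is constant.
Next,
\[
F_p'(\zeta)-F_j'(\zeta)=\sum_{l=j}^{p-1}\beta_l\,
Q_{v_l}'\Bigl(\frac{\zeta-m_l}{d_l}\Bigr).
\]
The terms with $l\le j+1$ are $O(\eta_j)$. For $l\ge j+2$ we have
$|\zeta-m_l|\ge d_{j+1}/2$, so the term is $O(2^{l-j}q^{2(l-j-1)}\eta_j)$. Hence
$|F_p'(\zeta)-w_j|\le C\eta_j<\dist(w_j,\partial\K)$ for small $\epsilon$.

\emph{Step 4: counting leaves.} If some leaf has $\varrho(w_j)\le1$, then $w_j$
is within $\delta/2$ of $1-i\delta/2$, and (i) holds. Otherwise all leaves are
in generation $J$.

By \eqref{eq:move}, a branching step increases $\varrho$ by at most $C\epsilon$.
At a steering step $\varrho(w_j)>1$, so every path from $w_j$ to $1-i\delta/2$
crosses the circle $|w-w_j|=\eta_j$. The choice of $v_j$ and \eqref{eq:move}
give
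\[
\varrho(w_{j+1})\le\varrho(w_j)-\frac{\epsilon}{1+\epsilon}
+\frac{\epsilon}{5(1-2\epsilon)}\le\varrho(w_j)-\frac\epsilon2 .
\]
Also $\varrho(w_0)\le2T/\delta$. If a path from the root to a leaf has $S$
branching steps, it follows that
\[
0\le2T/\delta+C\epsilon S-\epsilon(J-S)/2 .
\]
Since $J\ge c\log N$ and $T=o(\log N)$, we get $S\ge c\log N$ for large $k$,
with $c$ independent of $\delta$. This holds on every such path, so there are at
least $N^{c_1}$ leaves.

Finally, suppose two paths part at a vertex of generation $j$. By
\eqref{eq:branch} and \eqref{eq:drift}, the indices of their leaves differ by at
least $sd_j/2-10d_{j+1}\ge d_J\ge\sqrt N$. This gives (ii).
\end{proof}

\subsection{The block of coefficients attached to a peak}

Let $(F,n)$ be a peak. Put $t=\re F'(n)$, $D=N^{1/4}$ and $\lambda=D^{7/4}$. For
integers $m$, let $p_m=e^{tm-m^2/\lambda}$ if $|m|\le D/4$, and $p_m=0$
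otherwise. For $\alpha\in A$ define
\[
\gamma=\frac1\sigma\sum_mp_ma_{n+m}\xi_{n+m}e^{i(n+m)\alpha},\qquad
\sigma^2=\sum_mp_m^2a_{n+m}^2\ge a_n^2>0,
\]
and define $\gamma^*$ in the same way from $f^*$. Each is a standard complex
Gaussian variable.

\begin{claim}\label{cl:block}
For large $k$, uniformly over all peaks and all $\alpha\in A$,
\[
\bigl|u(e^{t+i\alpha})-\E\bigl[Y\bigl(X(\gamma^*)-X(\gamma)\bigr)\bigr]\bigr|
\le N^{-1/400}.
\]
\end{claim}

\begin{proof}
Here constants may depend on $\delta$. Write $\zeta=x+iy$, and put
\[
V(\zeta)=\re\bigl(F(n+x+i|y|)-F(n)\bigr),\qquad
h(\zeta)=(T+1)\max(x,0)+3\delta|\zeta| .
\]
The function $V$ is harmonic off the real axis, and
$\partial_yV(x+i0)=-\im F'(n+x)>0$. Hence $V$ is subharmonic in $\C$. The
definition of a peak gives
\begin{align}
V(m+\zeta)+\delta|y|&\le V(m)+h(\zeta)-\delta|\zeta|
&&(m\in\mathbb Z,\ \zeta\in\C),\label{eq:V1}\\
V(\zeta)&\ge tx-1&&(|\zeta|\le D),\label{eq:V2}\\
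a_{n+m}e^{V(m)}&\le a_n&&(m\ge-n).\label{eq:V3}
\end{align}

\emph{Step 1: an entire function close to $p_m$ at the integers.} Take a smooth
$\chi:\C\to[0,1]$, equal to $1$ for $|\zeta|\le D/2$ and to $0$ for
$|\zeta|\ge D$, with $|\bar\partial\chi|\le1$. Put
$\varphi_1(\zeta)=\chi(\zeta)e^{t\zeta-\zeta^2/\lambda}$. Since
$2D/\lambda\le\delta$, \eqref{eq:V2} gives
\begin{equation}\label{eq:gauss}
|e^{t\zeta-\zeta^2/\lambda}|\le
\exp\bigl(1+V(\zeta)+\delta|y|-|\zeta|^2/\lambda\bigr),\qquad|\zeta|\le D .
\end{equation}
The weight
\[
W(\zeta)=V(\zeta)+\delta|y|-4\log\bigl|x+i(|y|+4/\delta)\bigr|
\]
is subharmonic, for the same reason as $V$, and is $(T+4)$-Lipschitz.
H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}, which applies to any
subharmonic weight, provides a solution of
$\bar\partial\psi=\bar\partial\varphi_1$ with
\[
\int_\C\frac{|\psi|^2e^{-2W}}{(1+|\zeta|^2)^2}
\le\int_\C|\bar\partial\varphi_1|^2e^{-2W}.
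\]
By \eqref{eq:gauss}, the right side is at most $e^{-cD^{1/4}}$. If $\mathcal D$
is the unit disk about $\zeta$, the Cauchy--Pompeiu formula gives
$|\psi(\zeta)|\le C\|\psi\|_{L^2(\mathcal D)}+C\sup_{\mathcal D}|\bar\partial\psi|$.
As $T=o(\log D)$, we obtain
\begin{equation}\label{eq:psi}
|\psi(\zeta)|\le e^{-cD^{1/4}}e^{V(\zeta)+\delta|y|}(1+|\zeta|)^{-2}.
\end{equation}
We claim that the entire function $\varphi=\varphi_1-\psi$ satisfies, for all
$m\in\mathbb Z$ and $\zeta\in\C$,
\begin{equation}\label{eq:shift}
|\varphi(m+\zeta)-p_me^{t\zeta}|\le B_me^{h(\zeta)},\qquad
B_m=CD^{-3/4}p_m+\frac{e^{-cD^{1/4}}e^{V(m)}}{(1+|m|)^2}.
\end{equation}
The second term of $B_m$ covers $\psi(m+\zeta)$, by \eqref{eq:V1},
\eqref{eq:psi} and the inequality $1+|m|\le(1+|m+\zeta|)(1+|\zeta|)$.

If $|m|,|\zeta|\le D/4$, then
\[
\varphi_1(m+\zeta)-p_me^{t\zeta}
=p_me^{t\zeta}\bigl(e^{-(2m\zeta+\zeta^2)/\lambda}-1\bigr).
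\]
The last exponent has modulus at most $D^{-3/4}|\zeta|$, so the first term of
$B_m$ covers this difference.

In the remaining case $|\zeta|\ge D/8$ or $|m+\zeta|\ge D/8$, so
$\frac\delta2|\zeta|+|m+\zeta|^2/\lambda\ge cD^{1/4}$. Also
$\varphi_1(m+\zeta)=0$ unless $|m|\le D+|\zeta|$. By \eqref{eq:V1} and
\eqref{eq:gauss}, the second term of $B_m$ covers $\varphi_1(m+\zeta)$. It also
covers $p_me^{t\zeta}$: if $p_m\neq0$ in this case, then $|m|\le D/4<|\zeta|$
and $p_m\le e^{1+V(m)}$. This proves \eqref{eq:shift}.

By the Cauchy--Schwarz inequality and \eqref{eq:V3},
\begin{equation}\label{eq:sumB}
\sum_{m\ge-n}a_{n+m}B_m\le CD^{-1/4}\sigma .
\end{equation}

\emph{Step 2: an analytic functional.} Let $\mathcal B$ be the closed
$3\delta$-neighborhood of $[0,T+1]$, so that
$h(\zeta)=\max_{w\in\mathcal B}\re(w\zeta)$. Let $\Gamma$ be the boundary of the
$4\delta$-neighborhood. We use P\'olya's representation \cite[\S5.3]{Boas}. If
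$\Psi$ is entire and $|\Psi|\le Be^h$, then its Borel transform $\widehat\Psi$ is
holomorphic off $\mathcal B$, and the functional
\[
\langle\Psi,g\rangle=\frac1{2\pi i}\int_\Gamma\widehat\Psi(w)g(w)\dd w
\]
satisfies $\langle\Psi,e^{\zeta w}\rangle=\Psi(\zeta)$. Writing $\widehat\Psi$ as
a Laplace integral along a ray gives
$|\widehat\Psi(w)|\le B/\dist(w,\mathcal B)$. Thus
$|\langle\Psi,g\rangle|\le CTB\max_\Gamma|g|$.

For $g$ holomorphic on and inside $\Gamma$,
\[
\langle\varphi,e^{mw}g\rangle-p_mg(t)
=\langle\varphi(m+\cdot)-p_me^{t\,\cdot},g\rangle .
\]
Indeed, this holds for exponentials, hence for polynomials, and then in general
by Runge's theorem. So \eqref{eq:shift} yields
\begin{equation}\label{eq:func}
|\langle\varphi,e^{mw}g\rangle-p_mg(t)|\le CTB_m\max_\Gamma|g| .
\end{equation}

\emph{Step 3: comparing the two blocks.} Put $g(w)=\Phi(e^{w+i\alpha})$, which is
defined by \eqref{eq:strip}, and let $M=\max_\Gamma|g|$. Apply
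$\langle\varphi,\cdot\rangle$ term by term to the identity
\[
e^{-nw}f^*(e^{w+i\alpha})=g(w)\,e^{-nw}f(e^{w+i\alpha}).
\]
Using \eqref{eq:func} for the functions $1$ and $g$, and then \eqref{eq:sumB},
we get
\[
|\gamma^*-g(t)\gamma|\le(1+M)\,\Xi,\qquad\text{where }\ \Xi\ge0,\quad
\E\,\Xi\le CTD^{-1/4}.
\]
Since $\E|\xi_0|^{-1}<\infty$, the Cauchy--Schwarz inequality gives
$\E|g(w)|^{1/2}\le C$ at each point. The function $|g|^{1/2}$ is subharmonic in
the $5\delta$-neighborhood of $[0,T+1]$, so $\E M^{1/2}\le CT$. By H\"older's
inequality, $\Theta=|1-g(t)\gamma/\gamma^*|$ satisfies
\[
\E\,\Theta^{1/4}\le\bigl(\E(1+M)^{1/2}\bigr)^{1/2}(\E\,\Xi)^{1/4}
\bigl(\E|\gamma^*|^{-1}\bigr)^{1/4}\le CTD^{-1/16}.
\]
Hence $\PP[\Theta>D^{-1/8}]\le CTD^{-1/32}$. The variable
\[
\log|g(t)\gamma/\gamma^*|=\log|\Phi(e^{t+i\alpha})|-X(\gamma^*)+X(\gamma)
\]
has $L^2$ norm at most $4$, and its modulus is at most $2\Theta$ when
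$\Theta\le1/2$. Its $L^1$ norm is therefore at most
$2D^{-1/8}+C\sqrt T\,D^{-1/64}\le N^{-1/400}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Suppose that alternative (i) of Claim \ref{cl:tree} holds for infinitely many
$k$. Along a subsequence, the corresponding numbers $t$ converge to some
$t_\infty\in[0,2]$. The variables $\gamma,\gamma^*$ involve only coefficients of
index at least $N/3$, so they tend weakly to zero. By \eqref{eq:weak} and Claim
\ref{cl:block}, $u(e^{t_\infty+i\alpha})=0$ for all $\alpha\in A$. This
contradicts \eqref{eq:noarc}.

So (ii) holds for all large $k$. Label its peaks by $l=1,\dots,\nu$, where
$\nu\ge N^{c_1}$. Their blocks are disjoint. For fixed $\alpha$ the variables
$X(\gamma_l)$ are therefore orthogonal, and Bessel's inequality gives
$\sum_l|\E[YX(\gamma_l)]|^2\le1$. The same holds for the $\gamma_l^*$. By Claim
\ref{cl:block},
\[
\frac1\nu\sum_{l=1}^\nu\int_A|u(e^{t_l+i\alpha})|^2\dd\alpha
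\le C\bigl(N^{-c_1}+N^{-1/200}\bigr).
\]
Choose $l$ with the smallest integral, and put $r_k=e^{t_l}\in[1,6R_k]$. By
\eqref{eq:strip}, the function $\alpha\mapsto u(r_ke^{i\alpha})$ is Lipschitz on
$A$, uniformly in $k$. Hence
\[
\max_A|u(r_ke^{i\alpha})|^3\le C\int_A|u(r_ke^{i\alpha})|^2\dd\alpha .
\]
Together with \eqref{eq:NT}, this gives the required bound for large $k$, with
$c_0=\frac17\min(c_1,\frac1{200})$. Finally $r_k\to\infty$, since a finite limit
point would contradict \eqref{eq:noarc}.\hfill$\square$

\subsection{Finishing the proof}

Let $S=\{|\arg z|<\theta/2\}$. After rotating and shrinking the observed set, we
may assume that for some $\tau\ge2$
\[
\Omega=S+\tau-1\ \text{ in case (a)},\qquad
\Omega=\{|z|>\tau-1\}\ \text{ in case (b)}.
\]
Let $\Omega'$ be the same set with $\tau$ in place of $\tau-1$. Then
$\dist(\Omega',\partial\Omega)>0$, and $s\Omega\subset\Omega$ for $s\ge1$.

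Suppose that $u\not\equiv0$. The function $H=\partial u/\partial z$ is
holomorphic and bounded in $\Omega'$, and $H\not\equiv0$ by \eqref{eq:decay}. For
large $r$ put
\[
u_r(z)=u(z)+u(r^2/\bar z),\qquad H_r=\partial u_r/\partial z,\qquad
\Omega_r'=\Omega'\cap\{|z|<r\}.
\]
The function $u_r$ is harmonic and bounded by $4$ in the $c$-neighborhood of
$\Omega_r'$, with $c$ independent of $r$. Thus $|H_r|\le C$ on the closure of
$\Omega_r'$. By \eqref{eq:decay}, $H_r\to H$ pointwise as $r\to\infty$. On the
circle $|z|=r$ the radial derivative of $u_r$ vanishes, so there
\begin{equation}\label{eq:circle}
|H_r|=r^{-1}|\partial_\alpha u(re^{i\alpha})|\le2|H| .
\end{equation}
Whenever Proposition \ref{prop} applies, $\partial_\alpha^2u(r_ke^{i\alpha})$ is
bounded on $A$, uniformly in $k$. Interpolating between $u$ and this second
derivative, we get
\begin{equation}\label{eq:small}
|H_{r_k}|\le Ce^{-c_0L(R_k)/2}\quad\text{on the arc }r_ke^{iA}.
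\end{equation}
Let $\omega_k(z)$ be the harmonic measure of this arc in $\Omega'_{r_k}$.

\emph{Case (b).} Take $A=[0,1]$ and $R_k\to\infty$ with
$L(R_k)/\log R_k\to\infty$. In the annulus $\Omega'_{r_k}$ we have
$\omega_k(z)\ge c(z)/\log r_k$ for fixed $z$. Hence
\[
\log|H_{r_k}(z)|\le C-c(z)L(R_k)/\log(6R_k)\to-\infty .
\]
So $H\equiv0$, a contradiction.

\emph{Case (a).} Put $\kappa=\pi/\theta$ and $P(z)=\re(z-\tau)^\kappa$. This
function is positive and harmonic in $\Omega'$, and vanishes on
$\partial\Omega'$. Let $M=\sup_{\Omega'}|H|$, and let $\beta\in[0,\infty)$ be the
largest number such that $|H|\le Me^{-\beta P}$ in $\Omega'$.

By \eqref{eq:type}, there are $R_k\to\infty$ and $c_2>0$ with
$c_0L(R_k)/2\ge2c_2(6R_k)^\kappa$. Since $c_0$ is absolute, we are free to choose
$A$ after $c_2$. Take $A\subset(0,\theta/2)$ so close to $\theta/2$ that
$\beta\cos\kappa\alpha<c_2$ on $A$. Then $\beta P\le c_2r_k^\kappa$ on the arc
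$r_ke^{iA}$ for large $k$.

By \eqref{eq:circle} and \eqref{eq:small}, the subharmonic function
$\log|H_{r_k}|+\beta P$ is at most $C$ on $\partial\Omega'_{r_k}$, and at most
$C-c_2r_k^\kappa$ on the arc. Therefore
\[
\log|H_{r_k}(z)|+\beta P(z)\le C-c_2r_k^\kappa\,\omega_k(z).
\]
By Harnack's inequality, $\omega_k\ge c$ on the arc $|z-\tau|=r_k/2$,
$|\arg(z-\tau)|\le\theta/4$. The function $(z-\tau)^\kappa$ maps
$\Omega'\cap\{|z-\tau|<r_k/2\}$ onto a half-disk. It follows that
$\omega_k(z)\ge c_3r_k^{-\kappa}P(z)$ for $|z-\tau|\le r_k/4$, with $c_3>0$
independent of $z$ and $k$.

Letting $k\to\infty$, we find that
$H(z)\exp\bigl((\beta+c_2c_3)(z-\tau)^\kappa\bigr)$ is bounded in $\Omega'$. Its
modulus is at most $M$ on $\partial\Omega'$, and hence in $\Omega'$. This
contradicts the maximality of $\beta$, and proves Theorem
\ref{thm:1}.\hfill$\square$

\section{Proof of Theorem \ref{thm:2}}

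Constants may now depend on $G$ and $\Omega$. We assume that
$\Omega=\{x>\psi(y)\}$. Dividing $f$ by a power of $z$, which affects neither
the hypotheses nor the conclusions, we also assume that $a_0>0$.

\subsection{Preliminary facts}

Put $\pi_n(r)=a_n^2r^n/G(r)$, with $\pi_n=0$ for $n<0$. Hayman's theorem
\cite[Theorem I]{Hay} states that, uniformly in $n\in\mathbb Z$ as $r\to\infty$,
\begin{equation}\label{eq:Hay}
\pi_n(r)=\frac1{\sqrt{2\pi b(r)}}
\Bigl(\exp\Bigl(-\frac{(n-a(r))^2}{2b(r)}\Bigr)+o(1)\Bigr).
\end{equation}
Taking $n=-1$ shows that $b(r)\le a(r)^2$ for large $r$. Choosing $r$ with
$a(r)=n$ shows that $a_n>0$ for all $n\ge n_0$, with some $n_0\ge1$.

A conformal map of $\Omega$ onto a half-plane that fixes $\infty$ extends to a
quasiconformal map of the plane \cite[Chapter IV]{Ahl}. By the standard
distortion bounds, $m(r)=\omega\{|z|>r\}$ therefore satisfies
\begin{equation}\label{eq:double}
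m(r)\le Cm(2r),\qquad m(r)\le Cr^{-c}.
\end{equation}
Since $L$ is increasing, the finiteness of $I(\Omega)$ is not affected by
translating $\Omega$, or by replacing $L(r)$ with $L(sr)$ for a fixed $s>0$.
Also, $\log(2+|z|)$ is integrable with respect to $\omega$. Finally, if
$I(\Omega)<\infty$, then $L(r)\le C/m(r)$ grows at most polynomially.

\subsection{The divergent case}

Here a covariance estimate of the kind used in \cite{GK,KN} suffices. Let $u$ be
as in Section \ref{sec:red}. The function $H=\partial u/\partial z$ is
holomorphic and bounded on the closure of $\Omega+1$. There $H=\chi*u$, where
$\chi$ is the $z$-derivative of a fixed radial mollifier with small support. Let
$\rho(w,w')$ be the correlation coefficient of $f(w)$ and $f(w')$. By the
Cauchy--Schwarz inequality and \eqref{eq:cov},
\[
|H(z)|^2\le C\int_{|w-z|\le1}\int_{|w'-z|\le1}|\rho(w,w')|^2 ,
\]
where both integrals are with respect to area. By Parseval's identity and
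\eqref{eq:Hay}, the mean of $|\rho(w,w')|^2$ over $\arg w'$ is
\[
\sum_n\pi_n(|w|^2)\pi_n(|w'|^2)\le\max_n\pi_n(|w|^2)\le Cb(|w|^2)^{-1/2}.
\]
As $b$ is eventually non-decreasing, $|H(z)|^2\le C|z|\,b(|z|^2/4)^{-1/2}$ for
large $|z|$. Integrating $b$ twice also gives $\log G(r)\le Cb(r)\log^2r$. Hence,
for large $|z|$,
\[
\log|H(z)|\le-\tfrac14L(|z|/2)+C\log|z| .
\]
If $I(\Omega)=\infty$, the integral of $\log|H|$ against the harmonic measure of
$\Omega+1$ is $-\infty$. So $H\equiv0$, and $u\equiv0$ by \eqref{eq:decay}. This
proves (b).

\subsection{A small function vanishing at the observed zeros}

From now on $I(\Omega)<\infty$. Put $U(z)=\frac12\log G(|z|^2)$, so that
\[
|\nabla U(z)|=a(|z|^2)/|z|,\qquad\Delta U(z)=2b(|z|^2)/|z|^2 .
\]
For integers $j\ge0$ and $j\le|z|<j+1$, define
$E(z)=E_j=2+j+a\bigl((j+3)^2\bigr)$. Then $|\nabla U|\le CE_j$ for $|z|\le j+3$.
By \eqref{eq:KN}, both $E$ and $\Delta U$ grow faster than every power of $|z|$.
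Since $a(r)\log4\le\log G(4r)-\log G(r)$, we also have
\begin{equation}\label{eq:EL}
\log E(z)\le C\bigl(1+L(2|z|+6)\bigr).
\end{equation}
Write $\Omega_R=\Omega\cap\{|z|<R\}$.

\begin{claim}\label{cl:size}
Let $\Gamma$ be $\partial\Omega$ or $\partial\Omega_R$, and let $M\ge1$. With
probability at least $1-C/M$, where $C$ is independent of $R$,
\[
|f|\le ME^3e^U\ \text{ in }\C,\qquad|f|\ge M^{-2}E^{-7}e^U\ \text{ on }\Gamma .
\]
\end{claim}

\begin{proof}
Cover $\{|z|\le j+1\}$ by $CE_j^4$ disks of radius $1/E_j$ centered in it. On
the doubled disks $U$ varies by $O(1)$. Since $\E|f|^2=e^{2U}$, Cauchy's
estimates show that the supremum of $(|f|+|f'|/E_j)e^{-U}$ over each small disk
has second moment at most $C$. So outside an event of probability
$CM^{-2}E_j^{-2}$, this function is at most $ME_j^3$ for $|z|\le j+1$. Then
$|f|e^{-U}$ is $CME_j^4$-Lipschitz there.

The set $\Gamma\cap\{|z|\le j+1\}$ has a $cM^{-3}E_j^{-11}$-net of at most
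$CM^3E_j^{12}$ points. At each of them, $|f|e^{-U}<2M^{-2}E_j^{-7}$ with
probability at most $4M^{-4}E_j^{-14}$. A union bound over the nets and over $j$
finishes the proof, because $\sum E_j^{-2}<\infty$.
\end{proof}

Let $\mathcal G_0$ be the compact family of entire functions $g$ that satisfy
$|g|\le E^{-7}e^U$ and vanish to order at least $n_0$ at the origin.

\begin{claim}\label{cl:g}
Almost surely, some non-zero $g\in\mathcal G_0$ vanishes on $\Z_f\cap\Omega$.
\end{claim}

\begin{proof}
We first construct a smooth function $v$ on $\C$ such that $v$ is harmonic in
$\Omega-2$, its derivatives of order at most two grow at most polynomially, and
\begin{equation}\label{eq:v}
v(z)\ge\log E(|z|+1).
\end{equation}
Let $v_0$ be the Poisson integral in $\Omega-4$ of the boundary function
$\log E(2|\zeta|+1)$. It is finite by \eqref{eq:double} and \eqref{eq:EL}, and
$v_0\ge\log2$. By Beurling's estimate, the part of the boundary in
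$\{|\zeta|\ge|z|/2\}$ has harmonic measure at least $c$ at $z$, for large $|z|$.
So a multiple $Cv_0$ satisfies \eqref{eq:v} in $\Omega-4$. By Harnack's
inequality, $v_0$ and its derivatives grow at most polynomially in $\Omega-3$.
The right side of \eqref{eq:v} is bounded by a polynomial in $|z|^2$. We obtain
$v$ by patching $Cv_0$ to this polynomial, using a cutoff with bounded
derivatives that equals $1$ on $\Omega-2$ and is supported in $\Omega-3$.

Almost surely the bounds of Claim \ref{cl:size} hold with $\Gamma=\partial\Omega$
and some $M$. Fix such $f$ and $M$; constants in the rest of this proof may
depend on them. Take a smooth $\chi:\C\to[-1,1]$ with bounded derivatives, equal
to $-1$ on $\Omega$ and to $1$ off $\Omega-1$, and put
\[
U_1=U+\chi\cdot(7v+2\log M+1).
\]
Then $U_1<\log|f|$ on $\partial\Omega$, and $U_1>\log|f|$ off $\Omega-1$. Since
$\Delta U$ grows faster than every power, we can choose $p>0$ so that
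$U_1-20v+p\log(1+|z|^2)$ is subharmonic in $\C$. Define
\[
W=-20v+p\log(1+|z|^2)+
\begin{cases}
\log|f|&\text{in }\Omega,\\
\max(\log|f|,U_1)&\text{off }\Omega .
\end{cases}
\]
The last summand equals $\log|f|$ near $\overline\Omega$, and equals $U_1$ near
the complement of $\Omega-1$. In between, $v$ is harmonic, so $W$ is the maximum
of two subharmonic functions. Thus $W$ is subharmonic in $\C$.

By the H\"ormander--Bombieri theorem \cite[Theorem 4.4.4]{Hor}, if $W$ is
subharmonic and $e^{-2W}$ is integrable near some point, there is an entire
$g_0\not\equiv0$ with
\[
\int_\C|g_0|^2e^{-2W}(1+|z|^2)^{-3}<\infty .
\]
Our $e^{-2W}$ is not integrable near any point of $\Z_f\cap\Omega$, so $g_0$
vanishes at these points. Moreover $W\le U-13v+p\log(1+|z|^2)+C$. The mean value
inequality on the disk of radius $1/E(z)$ about $z$, together with \eqref{eq:v},
gives
\[
|g_0(z)|\le C(1+|z|)^{2p+3}E(z)^{-12}e^{U(z)} .
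\]
A small multiple of $z^{n_0}g_0$ therefore belongs to $\mathcal G_0$.
\end{proof}

\subsection{Finishing the proof}

For $g=\sum g_nz^n\in\mathcal G_0$, let $\|g\|^2=\sum_{n\ge n_0}|g_n/a_n|^2$.
This is the squared norm in the Cameron--Martin space of $f$. For large $n$,
apply Cauchy's estimate on the circle $|z|=r$ with $a(r^2)=n$. By \eqref{eq:Hay},
\[
|g_n|/a_n\le Cb(r^2)^{1/4}E(r)^{-7}\le Cn^{-6}.
\]
Hence $\|g\|\le C$ on $\mathcal G_0$.

By Claim \ref{cl:g} and countable subadditivity, there are $z_1\in\C$ and
$c_4,c_5>0$ such that, with probability at least $2c_5$, some member of the
compact family
\[
\mathcal G=\{g\in\mathcal G_0:|g(z_1)|\ge c_4\}
\]
vanishes on $\Z_f\cap\Omega$. Let $\Lambda_R=\Z_f\cap\Omega_R$. Let
$\mathcal E_R$ be the event that some $g\in\mathcal G$ vanishes on $\Lambda_R$
and that $|f|\ge M^{-2}E^{-7}e^U$ on $\partial\Omega_R$. By Claim \ref{cl:size},
we can fix $M$ so that $\PP[\mathcal E_R]\ge c_5$ for all $R$.

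We will show that for every measurable function $Q_R$ of $\Lambda_R$ and every
$\varepsilon>0$,
\begin{equation}\label{eq:anti}
\PP\bigl[\mathcal E_R\cap\{|f(z_1)-Q_Rf(0)|<\varepsilon\}\bigr]
\le C\varepsilon^2,
\end{equation}
with $C$ independent of $R$. This implies (a). Indeed, $\Z_f$ determines
$f(z_1)/f(0)$, by Section \ref{sec:red}. If $\Omega$ were determining, this
ratio would be the limit in probability of some $Q_R$ as $R\to\infty$. Then
\eqref{eq:anti} would give $c_5\le C\varepsilon^2$ for every $\varepsilon>0$.

For a finite set $\Lambda\subset\C\setminus\{0\}$, let $\mu_\Lambda$ be the
Gaussian law obtained by conditioning $f$ on the linear equations $f(\lambda)=0$,
$\lambda\in\Lambda$. The zeros of $f$ are almost surely simple. By the Kac--Rice
formula, for almost every $\Lambda$ the conditional law of $f$ given
$\Lambda_R=\Lambda$ is proportional to
\begin{equation}\label{eq:KR}
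\mathbf 1\{\Z_f\cap\Omega_R=\Lambda\}
\prod_{\lambda\in\Lambda}|f'(\lambda)|^2\dd\mu_\Lambda(f).
\end{equation}
To verify this when $|\Lambda|=j$, fix all coefficients except
$\xi_{n_0},\dots,\xi_{n_0+j-1}$, and change variables from these to the $j$
zeros. The Jacobian is $\prod|f'(\lambda)|^2/|\det(a_n\lambda^n)|^2$, and the
determinant depends only on $\Lambda$.

Fix $\Lambda$ and a function $g\in\mathcal G$ that vanishes on it; if there is
none, $\Lambda$ contributes nothing to \eqref{eq:anti}. Under $\mu_\Lambda$ we
can write $f=f^\perp+\tau g$, where $\tau\in\C$ is independent of $f^\perp$ and
has density proportional to $e^{-\|g\|^2|\tau|^2}$. Under \eqref{eq:KR}, the
conditional density of $\tau$ given $f^\perp$ therefore has the form
\[
\phi(\tau)=|\Pi(\tau)|^2e^{-\|g\|^2|\tau|^2}\,
\mathbf 1\{\Z_{f^\perp+\tau g}\cap\Omega_R=\Lambda\},
\]
where $\Pi$ is a polynomial.

Suppose that $\phi(\tau_0)>0$ and $f^\perp+\tau_0g\in\mathcal E_R$. For
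$|\tau-\tau_0|<M^{-2}$, Rouch\'e's theorem shows that $f^\perp+\tau g$ has
exactly $|\Lambda|$ zeros in $\Omega_R$. It vanishes on $\Lambda$, so the
indicator equals $1$ on this disk. There
$\phi(\tau)e^{\|g\|^2|\tau-\tau_0|^2}$ is the squared modulus of a holomorphic
function of $\tau$. Since $\int\phi=1$ and $\|g\|\le C$, the mean value
inequality gives $\phi(\tau_0)\le CM^4$.

Thus the conditional density of $\tau$ is uniformly bounded on $\mathcal E_R$.
As $g(0)=0$ and $|g(z_1)|\ge c_4$, the inequality $|f(z_1)-Q_Rf(0)|<\varepsilon$
confines $\tau$ to a disk of radius $\varepsilon/c_4$. Integrating over
$f^\perp$ and $\Lambda$ gives \eqref{eq:anti}, and proves Theorem
\ref{thm:2}.\hfill$\square$

\section{Examples}\label{sec:ex}

All sectors below have opening $\theta\in(0,2\pi)$.

\subsection{Iterated exponentials and Lindel\"of functions}

The fully rigid examples of \cite[Section 3.2]{KN} are
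\[
G(z)=\exp(\exp z)\qquad\text{and}\qquad
G_\alpha(z)=\sum_{n\ge0}\frac{z^n}{\log^{\alpha n}(n+e)},\quad\alpha>0 .
\]
As recorded there, they are admissible. For the first,
$\log a(r)\sim\log b(r)\sim r$, and for the second,
$\log a(r)\sim\log b(r)\sim r^{1/\alpha}$. So \eqref{eq:KN} holds, and $L(r)$ is
comparable to $r^2$ and to $r^{2/\alpha}$, respectively. By Theorems
\ref{thm:1}(a) and \ref{thm:2}(a), a sector is determining if and only if
\[
\theta\ge\frac\pi2\quad\text{for }\exp(\exp z),\qquad
\theta\ge\frac{\pi\alpha}2\quad\text{for }G_\alpha .
\]
Every angle in $(0,2\pi)$ is thus a critical angle. For $\alpha\ge4$ the zero set
is fully rigid, but no sector is determining. At the other extreme, every sector
is determining for $G(z)=\exp(\exp(\exp z))$.

\subsection{Kernels that need not be admissible}

Suppose only that $a_n^{1/n}\ge c(\log n)^{-\theta/\pi}$ for infinitely many $n$.
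For such $n$ and $r=ec^{-1}(\log n)^{\theta/\pi}$, we have $G(r^2)\ge e^{2n}$.
Hence \eqref{eq:type} holds, and every sector of opening $\theta$ is determining,
however sparse these indices are and whatever the other coefficients may be.

Finally, let $G(z)=G_7(z^3)$. Then $\log b(r)/\log r\to\infty$, and $L(r)$ is
comparable to $r^{6/7}$, so $I(\Omega)<\infty$ for $\Omega=\{\re z>0\}$. But
$\Z_f$ is invariant under rotation by $2\pi/3$, so $\Omega$ is determining.
Theorem \ref{thm:2}(a) therefore fails without admissibility.

\begin{thebibliography}{HKPV09}

\bibitem[Ahl06]{Ahl} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings},
2nd ed., American Mathematical Society, 2006.

\bibitem[Boa54]{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem[GGT22]{GGT} U. Gangopadhyay, S. Ghosh and K. A. Tan, Approximate
Gibbsian structure in strongly correlated point fields and generalized Gaussian
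zero ensembles, arXiv:2211.01940.

\bibitem[GK15]{GK} S. Ghosh and M. Krishnapur, Rigidity hierarchy in random point
fields: random polynomials and determinantal processes, arXiv:1510.08814.

\bibitem[GL17]{GL} S. Ghosh and J. L. Lebowitz, Generalized stealthy hyperuniform
processes: maximal rigidity and the bounded holes conjecture, arXiv:1707.04328.

\bibitem[GP17]{GP} S. Ghosh and Y. Peres, Rigidity and tolerance in point
processes: Gaussian zeros and Ginibre eigenvalues, \emph{Duke Math. J.} 166
(2017), 1789--1858.

\bibitem[Hay56]{Hay} W. K. Hayman, A generalisation of Stirling's formula,
\emph{J. Reine Angew. Math.} 196 (1956), 67--95.

\bibitem[H\"or90]{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis
in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Hou05]{Hou} J. B. Hough, Large deviations for the zero set of an
analytic function with diffusing coefficients, arXiv:math/0510237.

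\bibitem[HKPV09]{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag,
\emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes},
American Mathematical Society, 2009.

\bibitem[KN19]{KN} A. Kiro and A. Nishry, Rigidity for zero sets of Gaussian
entire functions, \emph{Electron. Commun. Probab.} 24 (2019), 1--9.

\bibitem[LR25]{LR} R. Lachi\`eze-Rey, Maximal rigidity of random measures and
uniqueness pairs: stealthy processes, quasicrystals and periodicity,
arXiv:2512.10686.

\bibitem[PV05]{PV} Y. Peres and B. Vir\'ag, Zeros of the i.i.d. Gaussian power
series: a conformally invariant determinantal process, \emph{Acta Math.} 194
(2005), 1--35.

\end{thebibliography}

\end{document}
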